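\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Fix}{\mathop{\rm Fix}\nolimits}

\begin{document}

\centerline{\large\bf FIXED POINTS OF AMENABLE GROUPS}
\centerline{\large\bf OF NONEXPANSIVE MAPPINGS}
\centerline{\large\bf AND CONVEX ENVELOPING SEMIGROUPS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} In 1974 Bruck proved a common fixed point theorem for
commuting nonexpansive mappings of a convex set and asked whether it extends to
noncommutative semigroups. The answer was recently shown to be positive for
elementary amenable groups. We prove that it is positive for all amenable
groups. The mappings are assumed neither affine nor weakly continuous.

The proof uses ergodic nets in the convex semigroup generated by the mappings.
We show that (a) a group is amenable if and only if each of its nonexpansive
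representations on a bounded closed convex set admits an ergodic net; (b) for a
countable amenable group, there is a single nonexpansive mapping with the same
fixed points and the same approximate fixed point sequences as the group;
(c) the conclusion of Bruck's theorem holds for any semigroup that has almost
fixed points in every invariant closed convex set.

\textit{Keywords}: nonexpansive mapping, common fixed point, amenable group,
ergodic net, enveloping semigroup, riffle shuffle.

\textit{2020 Mathematics Subject Classification.} Primary 47H20; Secondary
47H10, 43A07.}

\bigskip

\centerline{\bf Introduction}

\bigskip

This paper deals with common fixed points of groups of nonexpansive mappings.
We ask how much of the fixed point theory of such a group is already contained
in that of one mapping, and we study this question by means of convex
semigroups associated with the group.

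Let $C$ be a nonempty bounded closed convex subset of a Banach space. A mapping
$T:C\to C$ is \textit{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in C$.
The set $C$ has the \textit{fixed point property} if every such mapping has a
fixed point. We say that $C$ has \textit{property} (B) if every such $T$ has a
fixed point in each nonempty closed convex $T$-invariant subset of $C$. In the
terminology of [1], this is the fixed point property together with the
conditional fixed point property. Bruck [1] proved that if $C$ has property (B)
and is weakly compact or separable, then the common fixed points of any
commuting family of nonexpansive mappings form a nonempty nonexpansive retract
of $C$. He asked [1, Remark~3] whether the same is true for left reversible
semigroups, in which any two right ideals meet. Every group is left reversible.

For weakly compact $C$, such semigroups are known to have common fixed points
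if $C$ has normal structure (Lim [2]) or if the mappings are weakly continuous
(Hsu; see [3]). Under Bruck's own hypotheses, the strongest result known to us
is a recent theorem of Borzdy\'nski [4], which covers elementary amenable groups
on weakly compact sets. Its proof is an induction over extensions and directed
unions, and so it does not reach groups of intermediate growth [5] or finitely
generated infinite simple amenable groups [6]. Here we answer Bruck's question
for all amenable groups.

Our terminology is borrowed from Romanov's work [7] on the ergodic means of a linear
operator $V$. There the means are viewed as elements of the convex semigroup
generated by $V$, and a net $T_\alpha$ in this semigroup is called ergodic if
$(I-V)T_\alpha\to0$. The kernel of the compact convex enveloping semigroup
consists of projections onto the fixed vectors, and the decisive step is to
replace ergodic nets by sequences. We use analogous notions for a semigroup $S$
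of nonexpansive mappings. Let $H_0(S)$ be the family obtained from $S$ by
compositions and convex combinations. We call a net $R_\alpha\in H_0(S)$
\textit{ergodic} if $\|sR_\alpha x-R_\alpha x\|\to0$ uniformly in $x\in C$ for
each $s\in S$. We say that $S$ has \textit{almost fixed points} if, for each
finite subset of $S$, there are points that it moves arbitrarily little. The
main results are as follows.

(i) If $C$ has property (B) and is weakly compact or separable, then the common
fixed points of any amenable group of nonexpansive mappings of $C$ form a
nonempty nonexpansive retract of $C$ (Theorem 3.6).

(ii) For a countable amenable group and an arbitrary $C$, there is one
nonexpansive mapping $T:C\to C$ with the same fixed points and the same
approximate fixed point sequences as the group (Theorems 2.1 and 3.2). Thus the
fixed point property of $C$ alone yields a common fixed point.

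(iii) Every nonexpansive representation of an amenable group admits an ergodic
net. Every nonamenable group acts by isometries on a weakly compact convex
subset of an $L^1$ space without almost fixed points (Theorem 2.1).

(iv) The conclusion of (i) holds for an arbitrary semigroup, provided that it
has almost fixed points in every invariant closed convex set (Theorem 3.5).

The main difficulty lies in (iii). For affine actions it suffices to average
over a F{\o}lner set; see [8]. Averaging also works for isometries that respect
a given nonlinear convex structure; see [9--11]. In our setting the group need
not preserve midpoints, and the F{\o}lner means can fail to be ergodic. Each
group element then carries its own midpoint operation. We apply the operations
carried by a F{\o}lner set one after another, and we let their outcomes
reshuffle the order in which they are applied next. The shuffle is the
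classical inverse riffle shuffle [12], which has the useful feature of commuting
with restriction to a subset of the cards.

The mapping in (ii) is a series with rapidly decreasing weights. Bruck [1] used
such series for nested retractions, and Rosenblatt [13] and Kaimanovich and
Vershik [14] used them to construct Liouville measures on amenable groups. The
example in (iii) encodes functions by their subgraphs, as in Alspach's example
[15] of an isometry without fixed points.

We do not settle Bruck's question for all left reversible semigroups. By (iv),
only the existence of almost fixed points remains to be decided. By (iii), for
nonamenable groups this would have to be deduced from property (B) itself.

Section 1 introduces the convex semigroups and collects their elementary
properties. In Sec.~2 we construct ergodic nets and show that their existence
characterizes amenability. The fixed point theorems are proved in Sec.~3.

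\bigskip

\centerline{\bf 1. Preliminaries}

\bigskip

Throughout, $C$ is a nonempty bounded closed convex subset of a Banach space,
$d$ is its diameter, and $I$ is the identity mapping of $C$. A
\textit{nonexpansive retract} of $C$ is the range of an idempotent nonexpansive
mapping $C\to C$. All groups and semigroups are discrete. A
\textit{representation} of a semigroup $S$ on $C$ assigns to each $s\in S$ a
nonexpansive mapping $x\mapsto sx$ of $C$ into itself, so that $s(tx)=(st)x$. We
write $\Fix S$ for the set of common fixed points. An \textit{invariant set} is
a nonempty closed convex set $K\subset C$ such that $sK\subset K$ for all
$s\in S$.

For a group $G$ with identity element $e$, we do not require that $ex=x$. The
set $D=eC$ is then a nonexpansive retract of $C$, it contains $gC$ for every
$g\in G$, and $G$ acts on it by surjective isometries. Conversely, if $G$ acts
by nonexpansive mappings on the range of a nonexpansive retraction $\rho$, then
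$x\mapsto g(\rho x)$ is a representation on $C$ with the same common fixed
points. Hence our results also apply to actions on retracts, which are
considered in [4].

Let $H_0=H_0(S)$ be the smallest family of mappings $C\to C$ that contains $I$
and all mappings $x\mapsto sx$ and is closed under compositions and finite
convex combinations. Each of its elements is built from finitely many elements
of $S$. Let $H_1=H_1(S)$ be the closure of $H_0$ under uniform convergence on
$C$. Every element of $H_1$ is nonexpansive and maps each invariant set into
itself. In particular, it fixes each point of $\Fix S$. The norm closure of
$H_0x$ is the smallest invariant set containing $x$.

For a nonempty finite set $E\subset S$, put
\[\delta_E(y)=\max_{s\in E}\|sy-y\|.\]
Note that $|\delta_E(y)-\delta_E(z)|\le2\|y-z\|$.

DEFINITION 1.1. The semigroup $S$ has \textit{almost fixed points} in a set
$K\subset C$ if $\inf_{y\in K}\delta_E(y)=0$ for every $E$. A net
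$R_\alpha\in H_0$ is \textit{ergodic} if
$\sup_{x\in C}\delta_E(R_\alpha x)\to0$ for every $E$.

If an ergodic net exists, then $S$ has almost fixed points in every invariant
set $K$, because $R_\alpha K\subset K$.

LEMMA 1.2. \textit{For each $R\in H_0$ there are a finite set $E\subset S$ and
a constant $c$ such that $\|Ry-y\|\le c\,\delta_E(y)$ for all $y\in C$.}

PROOF. The assertion holds for $I$ and for the elements of $S$, and it passes
to convex combinations. It passes to compositions because
\[\|RR'y-y\|\le\|RR'y-Ry\|+\|Ry-y\|\le\|R'y-y\|+\|Ry-y\|.\]
The lemma is proved.

Suppose now that $C$ is weakly compact. We define the \textit{convex enveloping
semigroup} $H=H(S)$ as the set of all nonexpansive mappings $C\to C$ that take
each invariant set into itself. It is a convex semigroup containing $H_1$.
Since the norm is weakly lower semicontinuous and invariant sets are weakly
closed, $H$ is compact in the topology of pointwise weak convergence. The
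mappings $P\mapsto PQ$ are continuous in this topology. The next lemma is the
nonlinear counterpart of the description of the kernel used in [7]. The argument
is essentially Bruck's [16].

LEMMA 1.3. \textit{Let $C$ be weakly compact, and let every invariant set meet
$\Fix S$. Then the kernel (the smallest two-sided ideal) of $H$ is the nonempty
set
\[L=\{Q\in H:\ sQ=Q\ \mbox{for all}\ s\in S\},\]
and each $Q\in L$ is a nonexpansive retraction of $C$ onto $\Fix S$.}

PROOF. By compactness, $H$ has a minimal closed left ideal $\mathcal L$. For
each $P\in\mathcal L$, the set $HP$ is a closed left ideal inside $\mathcal L$,
so $HP=\mathcal L$. Take $Q\in\mathcal L$ and $x\in C$. The set $HQx$ is weakly
compact, convex and invariant, and so it contains a point $z=PQx\in\Fix S$. Since
$PQ\in\mathcal L$, we have $Q=P'PQ$ for some $P'\in H$. The set $\{z\}$ is
invariant, whence $Qx=P'z=z$. Thus $Q\in L$.

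Every element of $H$ fixes $\Fix S$ pointwise. Therefore each $Q\in L$ is a
retraction onto $\Fix S$, and $PQ=Q$ and $QP\in L$ for all $P\in H$. These
relations show that $L$ is a two-sided ideal contained in every other one. The
lemma is proved.

We need Bruck's theorem only for a single mapping of a separable set, in the
following form.

THEOREM 1.4 [1, Theorem 1]. \textit{If $C$ is separable and has property}
(B)\textit{, then the fixed point set of every nonexpansive mapping $C\to C$ is a
nonexpansive retract of $C$.}

We also use standard facts about amenability [17]. Subgroups of amenable groups
are amenable. A group $G$ is amenable if and only if, for every finite
$E\subset G$ and $\varepsilon>0$, there is a nonempty finite set $F\subset G$ with
$|gF\triangle F|\le\varepsilon|F|$ for $g\in E$ (F{\o}lner's condition). It is
equivalent to ask for a probability vector $p\in\ell^1(G)$ with
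$\|gp-p\|_1\le\varepsilon$ for $g\in E$ (Reiter's condition).

\bigskip

\centerline{\bf 2. Conditions for the existence of ergodic nets}

\bigskip

Consider the following properties of a group $G$.

\noindent (a) $G$ is amenable.

\noindent (b) Every representation of $G$ on a bounded closed convex set admits
an ergodic net.

\noindent (c) Every representation of $G$ on a bounded closed convex set has
almost fixed points.

\noindent (d) Every action of $G$ by surjective isometries on a weakly compact
convex subset of an $L^1$ space has almost fixed points.

THEOREM 2.1. \textit{Properties} (a)--(d) \textit{are equivalent.}

The theorem will follow from Propositions 2.3 and 2.4.

Fix a representation of $G$ on $C$, and let $D=eC$. For $v\in G$ and
$y,y'\in D$, set
\[y\oplus_v y'=v\Bigl(\frac{v^{-1}y+v^{-1}y'}{2}\Bigr)\in D.\]
For $g\in G$ and $y,y',z,z'\in D$ we have
\[g(y\oplus_v y')=gy\oplus_{gv}gy',\qquad y\oplus_v y=y, \eqno(2.1)\]
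\[\|y\oplus_v y'-z\oplus_v z'\|\le
\tfrac12\|y-z\|+\tfrac12\|y'-z'\|. \eqno(2.2)\]
Inequality (2.2) requires the same subscript $v$ in both midpoints.

A \textit{deck} is a finite sequence $\sigma=(v_1,\dots,v_n)$ of distinct
elements of $G$, called \textit{cards}. The card $v_1$ is the \textit{top} card.
Let $F$ be the set of cards of $\sigma$. For a function $Y:\{0,1\}^F\to D$ we
define a point $M_\sigma(Y)\in D$ by recursion. If $\sigma$ is empty, then
$M_\sigma(Y)$ is the only value of $Y$. Otherwise, let $\sigma^-$ be the deck
with the top card $v$ removed, let $Y_i$ be the function obtained from $Y$ by
giving the variable $\xi(v)$ the value $i$, and put
\[M_\sigma(Y)=M_{\sigma^-}(Y_0)\oplus_v M_{\sigma^-}(Y_1).\]

Let $F,F'\subset G$ be finite, and let $J\subset F\cap F'$. We say that random
functions $\xi\in\{0,1\}^F$ and $\xi'\in\{0,1\}^{F'}$ are \textit{coupled on} $J$
if $\xi=\xi'$ on $J$ and the values $\xi(v)$, $v\in F$, and $\xi'(v)$,
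$v\in F'\setminus J$, are independent fair bits. Each of $\xi$ and $\xi'$ is then
uniformly distributed.

LEMMA 2.2. \textit{Let $\sigma$ and $\sigma'$ be decks with sets of cards $F$
and $F'$ that induce the same order on a set $J\subset F\cap F'$. If $\xi$ and
$\xi'$ are coupled on $J$, then
\[\|M_\sigma(Y)-M_{\sigma'}(Y')\|\le{\mathbb E}\,\|Y(\xi)-Y'(\xi')\|\]
for all $Y:\{0,1\}^F\to D$ and $Y':\{0,1\}^{F'}\to D$.}

PROOF. We use induction on $|F|+|F'|$. There is nothing to prove if both decks
are empty.

Suppose that $\sigma$ has a top card $v\notin J$. Put $z=M_{\sigma'}(Y')$. Since
$z=z\oplus_v z$, inequality (2.2) gives
\[\|M_\sigma(Y)-z\|\le\tfrac12\sum_{i=0,1}\|M_{\sigma^-}(Y_i)-z\|.\]
The bit $\xi(v)$ is independent of all the other bits. Hence the assertion
follows from the induction hypothesis for $\sigma^-$, $\sigma'$ and $J$. The case
in which $\sigma'$ has a top card outside $J$ is symmetric.

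In the remaining case $J$ is nonempty and both top cards lie in $J$. The two
orders agree on $J$, so the top cards are the same element $v$. By (2.2),
\[\|M_\sigma(Y)-M_{\sigma'}(Y')\|\le
\tfrac12\sum_{i=0,1}\|M_{\sigma^-}(Y_i)-M_{(\sigma')^-}(Y'_i)\|.\]
Since $\xi(v)=\xi'(v)$, it remains to apply the induction hypothesis with the
set $J\setminus\{v\}$. The lemma is proved.

For $\xi\in\{0,1\}^F$, let $\sigma*\xi$ be the deck that lists first the cards
with $\xi(v)=0$ and then those with $\xi(v)=1$, each group in the order given by
$\sigma$. This is the inverse riffle shuffle. It has two evident properties.

\noindent (S1) The order that $\sigma*\xi$ induces on $J\subset F$ depends only
on $\xi|_J$ and on the order that $\sigma$ induces on $J$.

\noindent (S2) After successive shuffles $\xi_1,\dots,\xi_m$, a card $u$ precedes
a card $v$ whenever the word $\xi_m(u)\dots\xi_1(u)$ is lexicographically smaller
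than $\xi_m(v)\dots\xi_1(v)$.

For nonempty decks $\sigma=(v_1,\dots,v_n)$ and integers $N\ge0$, define mappings
$R_{\sigma,N}:C\to D$ by
\[R_{\sigma,0}\,x=v_1x,\qquad
R_{\sigma,N+1}\,x=M_\sigma\bigl(\xi\mapsto R_{\sigma*\xi,N}\,x\bigr). \eqno(2.3)\]
If $P,P'\in H_0$ take values in $D$, then the mapping
$x\mapsto Px\oplus_v P'x$ belongs to $H_0$. Hence $R_{\sigma,N}\in H_0$.

Write $g\sigma=(gv_1,\dots,gv_n)$. Relabelling the cards commutes with shuffling:
if $\eta(gv)=\xi(v)$ for $v\in F$, then $(g\sigma)*\eta=g(\sigma*\xi)$. Together
with the first identity in (2.1), this gives, by induction on $N$,
\[gR_{\sigma,N}\,x=R_{g\sigma,N}\,x. \eqno(2.4)\]

PROPOSITION 2.3. \textit{If $\sigma$ is a nonempty deck with set of cards $F$
and $g\in G$, then}
\[\limsup_{N\to\infty}\ \sup_{x\in C}\|gR_{\sigma,N}\,x-R_{\sigma,N}\,x\|
\le d\,\frac{|gF\triangle F|}{|F|}.\]

PROOF. Put $n=|F|$, $F'=gF$ and $J=F\cap F'$. We may assume that $J$ is nonempty,
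since otherwise the right-hand side equals $2d$. Call a pair of decks on $F$ and
$F'$ \textit{matched} if they induce the same order on $J$.

Define a Markov chain of pairs $(\sigma_k,\sigma'_k)$ starting at
$(\sigma,g\sigma)$. Given the past, choose $\xi$ and $\xi'$ coupled on $J$ if
the current pair is matched, and coupled on the empty set if it is not. Then put
$\sigma_{k+1}=\sigma_k*\xi$ and $\sigma'_{k+1}=\sigma'_k*\xi'$. Lemma 2.2 applies
in both cases. Using (2.4), and then (2.3) and the lemma $N$ times, we obtain
\[\|gR_{\sigma,N}\,x-R_{\sigma,N}\,x\|\le
{\mathbb E}\,\|R_{\sigma'_N,0}\,x-R_{\sigma_N,0}\,x\|\le d\,q_N, \eqno(2.5)\]
where $q_N$ is the probability that $\sigma_N$ and $\sigma'_N$ have different top
cards. This probability does not depend on $x$. The top cards coincide if the
pair is matched and both of them lie in $J$. We estimate the probabilities that
these conditions fail.

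By (S1), a matched pair stays matched. Choose $m\ge1$ with $2^m\ge n$, and assign
distinct binary words of length $m$ to the cards of $J$. At any step, whatever the
past, the probability that $\xi|_J$ and $\xi'|_J$ both equal a prescribed function
is at least $4^{-n}$. Thus, in any $m$ consecutive steps, the cards of $J$ receive
the assigned words in both decks with conditional probability at least $4^{-mn}$.
By (S2), the pair is then matched. Consequently,
\[{\mathbb P}\{(\sigma_N,\sigma'_N)\ \mbox{is not matched}\}\le
(1-4^{-mn})^{\lfloor N/m\rfloor}.\]

The successive shuffles of the first deck are independent and uniformly
distributed, since each of them is uniform conditionally on the past. So the $n$
words of length $N$ received by its cards are independent and uniform. Two of
these words coincide with probability at most $n^22^{-N}$. If they are all
distinct, then by (S2) the top card of $\sigma_N$ is the one with the least word.
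By symmetry, it follows that the top card lies outside $J$ with probability at
most $|F\setminus J|/n+n^22^{-N}$. The same argument applies to $\sigma'_N$.
Therefore
\[q_N\le\frac{|gF\triangle F|}{n}+2n^22^{-N}+(1-4^{-mn})^{\lfloor N/m\rfloor},\]
and the proposition follows from (2.5).

We turn to the converse.

PROPOSITION 2.4. \textit{Every group $G$ acts by surjective isometries on a
nonempty weakly compact convex subset $C$ of an $L^1$ space in such a way that
there is an equivariant mapping $f\mapsto p_f$ from $C$ to the probability vectors
in $\ell^1(G)$ satisfying}
\[\|p_f-p_{f'}\|_1\le4\,\|f-f'\|^{1/2}. \eqno(2.6)\]

PROOF. Let $W=[0,1]^G$ carry the product Lebesgue measure $\lambda$ and the action
$(gw)(h)=w(g^{-1}h)$. Denote by $w^{h,s}$ the point obtained from $w$ by replacing
its $h$th coordinate with $s$. Call $f\in L^1(W)$ \textit{decreasing} if, for each
$h\in G$, we have $f(w^{h,s})\ge f(w^{h,t})$ for almost all triples $(w,s,t)$ with
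$s<t$. The decreasing functions form a closed convex cone.

Let $C$ be the set of decreasing functions $f$ that do not depend on the
coordinate $w(e)$ and satisfy $0\le f\le1$ and $\int f\,d\lambda=1/2$. It contains
the constant $1/2$. It is bounded, closed and convex in $L^2(W)$, and hence weakly
compact in $L^1(W)$. Let $\mathcal A$ be the family of measurable sets
$A\subset W$, modulo null sets, such that $\lambda(A)=1/2$ and the indicator $1_A$
is decreasing. For $f\in C$, the subgraph
\[A_f=\{w\in W:\ w(e)<f(w)\}\]
belongs to $\mathcal A$, and $\lambda(A_f\triangle A_{f'})=\|f-f'\|$.

Every $A\in\mathcal A$ has this form. Indeed, put
$f(w)=\int_0^1 1_A(w^{e,s})\,ds$. Then $f\in C$. For almost every $w$, the sets
\[\{s<f(w):\ w^{e,s}\notin A\},\qquad\{t>f(w):\ w^{e,t}\in A\}\]
have equal measure by the definition of $f$. Their product is null because $1_A$
is decreasing. So both sets are null, and $A=A_f$.

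The group $G$ permutes the coordinates and therefore preserves $\mathcal A$. Thus
the formula $A_{gf}=gA_f$ defines an action of $G$ on $C$ by surjective isometries.

Let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be a real orthonormal basis of
$L^2[0,1]$. The functions $\Phi_\beta(w)=\prod_h\varphi_{\beta(h)}(w(h))$, where
$\beta:G\to\{0,1,2,\dots\}$ has finite support, form an orthonormal basis of
$L^2(W)$. The group permutes this basis and translates the supports accordingly.
For $\beta\ne0$, let $\nu_\beta$ be the uniform probability on the support of
$\beta$. The function $u_f=2\cdot1_{A_f}-1$ is a unit vector of $L^2(W)$ orthogonal
to $\Phi_0$. Hence
\[p_f=\sum_{\beta\ne0}\langle u_f,\Phi_\beta\rangle^2\,\nu_\beta\]
is a probability vector, and $p_{gf}=gp_f$. By the Cauchy--Schwarz inequality,
\[\|p_f-p_{f'}\|_1\le\|u_f-u_{f'}\|_2\,\|u_f+u_{f'}\|_2\le
4\,\lambda(A_f\triangle A_{f'})^{1/2}.\]
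This is (2.6), and the proposition is proved.

PROOF OF THEOREM 2.1. Let $G$ be amenable. Given a finite set $E\subset G$ and
$\varepsilon>0$, F{\o}lner's condition and Proposition 2.3 provide a mapping
$R=R_{\sigma,N}\in H_0$ with $\sup_x\delta_E(Rx)<\varepsilon$. These mappings,
indexed by the pairs $(E,\varepsilon)$, form an ergodic net. So (a) implies (b).
The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear. If the action
in Proposition 2.4 has almost fixed points, then (2.6) yields Reiter's condition.
So (d) implies (a). The theorem is proved.

For an infinite group $G$, the action in Proposition 2.4 has no common fixed
point, since $G$ carries no invariant probability vector. Thus weak compactness
cannot replace the fixed point hypotheses of the next section, even for
$G={\mathbb Z}$. The same action shows that ordinary means are insufficient. If
$f=1/2$ and $g\ne e$, then $gf$ is the indicator of $\{w:w(g)<1/2\}$, so
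$\|gf-f\|=1/2$. Yet $|F|^{-1}\sum_{h\in F}hf\to f$ in norm as $|F|\to\infty$, by
the law of large numbers.

\bigskip

\centerline{\bf 3. Fixed point properties of groups and semigroups}

\bigskip

We return to a representation of an arbitrary semigroup $S$ on $C$. Put
$\tau_k=1/k!$ and $t_k=\tau_k-\tau_{k+1}$ for $k\ge1$, so that
$\sum_{j\ge k}t_j=\tau_k$ and $\tau_1=1$. For any sequence $R_k\in H_0$, the mapping
\[T=\sum_{k=1}^\infty t_kR_k \eqno(3.1)\]
belongs to $H_1$.

LEMMA 3.1. \textit{Let $k\ge1$ and $y\in C$, and suppose that
$\|R_jy-y\|\le\tau_k/k$ for all $j<k$. Then, for every $x\in C$,}
\[\|x-y\|\le k!\,\|Tx-x\|+\|R_kx-y\|+\frac{d+1}{k}.\]

PROOF. We have $\|x-y\|\le\|Tx-x\|+\sum_jt_j\|R_jx-y\|$. For $j<k$,
nonexpansiveness gives $\|R_jx-y\|\le\|x-y\|+\tau_k/k$. For $j>k$ we use the bound
$d$. Thus
\[\|x-y\|\le\|Tx-x\|+(1-\tau_k)\|x-y\|+\frac{\tau_k}{k}
+\tau_k\|R_kx-y\|+\tau_{k+1}d.\]
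Subtract $(1-\tau_k)\|x-y\|$ and divide by $\tau_k$. Since
$\tau_{k+1}/\tau_k<1/k$, the lemma follows.

Let $S=\{s_1,s_2,\dots\}$ be countable, with repetitions allowed. Once
$R_1,\dots,R_{k-1}$ have been chosen, we call a point $y$ \textit{$k$-admissible} if
\[\|s_jy-y\|\le\frac1k\quad(j\le k),\qquad
\|R_jy-y\|\le\frac{\tau_k}{k}\quad(j<k).\]
By Lemma 1.2, there are a finite set $E\subset S$ and $\varepsilon>0$ such that
every point with $\delta_E(y)<\varepsilon$ is $k$-admissible.

THEOREM 3.2. \textit{If a representation of a countable semigroup $S$ on $C$
admits an ergodic net, then there is a mapping $T\in H_1$ such that, for every
sequence $x_n\in C$,
\[\|Tx_n-x_n\|\to0\quad\Longleftrightarrow\quad
\|sx_n-x_n\|\to0\ \mbox{ for all }s\in S.\]
In particular, $\Fix T=\Fix S$.}

PROOF. Choose $R_1,R_2,\dots$ successively from the ergodic net so that $R_kx$ is
$k$-admissible for all $x\in C$, and define $T$ by (3.1). Lemma 3.1 with $y=R_kx$
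gives, for $j\le k$ and $x\in C$,
\[\|s_jx-x\|\le2\|x-y\|+\|s_jy-y\|\le2\,k!\,\|Tx-x\|+\frac{2d+3}{k}.\]
If $\|Tx_n-x_n\|\to0$, we put $x=x_n$ and let first $n$ and then $k$ tend to
infinity. This proves one implication. Conversely, if $\|sx_n-x_n\|\to0$ for all
$s$, then $\|R_kx_n-x_n\|\to0$ for each $k$ by Lemma 1.2. Hence
$\|Tx_n-x_n\|\to0$ by (3.1). The last assertion is the case of constant sequences.
The theorem is proved.

Edelstein and O'Brien [18] showed that $U=(I+T)/2$ satisfies
$\|U^{n+1}x-U^nx\|\to0$ uniformly on $C$ for every nonexpansive $T$. For the mapping
in Theorem 3.2, it follows that $\|sU^nx-U^nx\|\to0$ uniformly on $C$ for each
$s\in S$. Thus the ergodic net can be replaced by the iterates of one element of
$H_1$. This is a nonlinear analogue of the result of [13, 14].

The following reduction will be used twice. Suppose that $C$ is separable. The
nonexpansive mappings of $C$ form a separable metrizable space in the topology of
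pointwise norm convergence, since it suffices to test convergence on a countable
dense set. Hence $S$ has a countable subsemigroup $S'$ whose mappings are pointwise
dense among those of $S$. If $S$ is a group, then $S'$ can be taken to be a
subgroup. The semigroups $S$ and $S'$ have the same invariant sets and the same
common fixed points.

COROLLARY 3.3. \textit{Let $C$ have the fixed point property, and let $G$ be an
amenable group. If $G$ is countable or $C$ is separable, then every representation
of $G$ on $C$ has a common fixed point.}

PROOF. By the preceding reduction we may assume that $G$ is countable. Theorems
2.1 and 3.2 then give a nonexpansive mapping $T:C\to C$ with $\Fix T=\Fix G$.

On a separable set, the uniformity in the definition of an ergodic net is not
needed.

PROPOSITION 3.4. \textit{Let $S$ be countable, and let $K$ be a separable
invariant set. Suppose that $S$ has almost fixed points in every invariant subset
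of $K$. Then $K\cap\Fix T=K\cap\Fix S$ for some $T\in H_1$.}

PROOF. Take a sequence $u_k\in K$ in which each point of a countable dense subset
of $K$ occurs infinitely often. The closure of $H_0u_k$ is an invariant subset of
$K$, and the functions $\delta_E$ are continuous. Hence we can choose $R_k\in H_0$
successively so that $y_k=R_ku_k$ is $k$-admissible. Define $T$ by (3.1). Then
$\Fix S\subset\Fix T$.

Let $x\in K\cap\Fix T$. Since $\|R_kx-y_k\|\le\|x-u_k\|$, Lemma 3.1 yields
\[\|x-y_k\|\le\|x-u_k\|+\frac{d+1}{k}.\]
Some subsequence of $u_k$ tends to $x$, and then so does the corresponding
subsequence of $y_k$. As $\|sy_k-y_k\|\to0$ for every $s\in S$, we obtain
$x\in\Fix S$. The proposition is proved.

THEOREM 3.5. \textit{Let $C$ have property} (B) \textit{and be weakly compact or
separable. Suppose that a semigroup $S$, represented on $C$, has almost fixed
points in every invariant set. Then every invariant set contains a common fixed
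point, and $\Fix S$ is a nonexpansive retract of $C$.}

PROOF. The separable case. We may assume that $S$ is countable. Proposition 3.4
with $K=C$ gives $T\in H_1$ with $\Fix T=\Fix S$. This mapping takes every
invariant set into itself, and so it has a fixed point there by property (B). By
Theorem 1.4, $\Fix T$ is a nonexpansive retract of $C$.

The weakly compact case. By Zorn's lemma, each invariant set contains a minimal
invariant set $K$. We show that $K$ is a single point. Note that $H_0u$ is dense in
$K$ for every $u\in K$.

Let $a,b\in K$. Start with $A_0=\{a,b\}$ and any countable subsemigroup
$S_0\subset S$. Construct increasing sequences of countable sets $A_n\subset K$ and
countable subsemigroups $S_n\subset S$ with the following properties.

\noindent (1) The set $A_{n+1}$ contains $S_nA_n$ and the midpoints of all pairs of
points of $A_n$.

\noindent (2) For each finite $E\subset S_n$ and each integer $m\ge1$, some
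$y\in A_{n+1}$ satisfies $\delta_E(y)<1/m$.

\noindent (3) For all $u,v\in A_n$ and $m\ge1$, some $R\in H_0(S_{n+1})$ satisfies
$\|Ru-v\|<1/m$.

\noindent Condition (2) can be met by hypothesis. Condition (3) can be met because
$H_0u$ is dense in $K$ and each element of $H_0$ involves only finitely many
elements of $S$.

Put $S'=\bigcup_nS_n$, and let $K'$ be the closure of $\bigcup_nA_n$. By (1), $K'$
is a separable invariant set for $S'$. By (2), $S'$ has almost fixed points in $K'$.
By (3) and nonexpansiveness, $H_0(S')x$ is dense in $K'$ for every $x\in K'$. So
$K'$ is a minimal invariant set for $S'$, and Proposition 3.4 applies to $S'$ and
$K'$. It gives $T\in H_1(S')$ with $K'\cap\Fix T=K'\cap\Fix S'$. By property (B),
$T$ has a fixed point $z\in K'$. Then $\{z\}$ is an invariant set for $S'$, so
$K'=\{z\}$ and $a=b$.

Thus every invariant set meets $\Fix S$, and Lemma 1.3 supplies the retraction.
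The theorem is proved.

By Theorem 2.1, an amenable group has almost fixed points in every invariant set.
Combining this with Theorem 3.5 and Lemma 1.3, we obtain Bruck's theorem for
amenable groups.

THEOREM 3.6. \textit{Let $C$ have property} (B) \textit{and be weakly compact or
separable. For every representation of an amenable group $G$ on $C$, the set
$\Fix G$ meets every invariant set and is a nonexpansive retract of $C$. If $C$ is
weakly compact, then the kernel of the convex enveloping semigroup $H(G)$ consists
of nonexpansive retractions onto $\Fix G$.}

Recall that a Banach space has the \textit{weak fixed point property} if all its
nonempty weakly compact convex subsets have the fixed point property. All these
subsets then have property (B).

COROLLARY 3.7. \textit{If a Banach space has the weak fixed point property, then
every representation of an amenable group on a nonempty weakly compact convex
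subset of this space has a common fixed point.}

Theorem 3.6 also covers sets that are not weakly compact. For example, Lin [19]
constructed an equivalent norm on $\ell^1$ in which every nonempty bounded closed
convex set has the fixed point property. These sets are separable and have property
(B). Hence, for this norm, every amenable group of nonexpansive mappings of such a
set has a common fixed point.

\bigskip

\centerline{\bf References}

\bigskip

\noindent [1] R. E. Bruck, ``A common fixed point theorem for a commuting family
of nonexpansive mappings''. \textit{Pacific J. Math.}, \textbf{53} (1974), 59--71.

\noindent [2] T.-C. Lim, ``Characterizations of normal structure''.
\textit{Proc. Amer. Math. Soc.}, \textbf{43} (1974), 313--319.

\noindent [3] A. T.-M. Lau, Y. Zhang, ``Fixed point properties for semigroups of
nonlinear mappings and amenability''. \textit{J. Funct. Anal.}, \textbf{263}
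(2012), 2949--2977.

\noindent [4] S. Borzdy\'nski, ``Lau's fixed point problem for elementary amenable
groups and finite left amenable semigroups''. Preprint, arXiv:2611.19666 (2026).

\noindent [5] R. I. Grigorchuk, ``Degrees of growth of finitely generated groups,
and the theory of invariant means''. \textit{Math. USSR-Izv.}, \textbf{25} (1985),
259--300.

\noindent [6] K. Juschenko, N. Monod, ``Cantor systems, piecewise translations and
simple amenable groups''. \textit{Ann. of Math.}, \textbf{178} (2013), 775--787.

\noindent [7] A. V. Romanov, ``Ergodic properties of discrete dynamical systems
and enveloping semigroups''. \textit{Ergodic Theory Dynam. Systems}, \textbf{36}
(2016), 198--214.

\noindent [8] C. S. Barroso, B. R. Mbombo, V. G. Pestov, ``On topological groups
with an approximate fixed point property''. arXiv:1410.8370 (2014).

\noindent [9] A. Navas, ``An $L^1$ ergodic theorem with values in a non-positively
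curved space via a canonical barycenter map''. \textit{Ergodic Theory Dynam.
Systems}, \textbf{33} (2013), 609--623.

\noindent [10] P. Schlicht, ``Amenable groups and a geometric view on
unitarisability''. arXiv:1502.01498 (2015).

\noindent [11] G. Basso, ``Fixed point theorems for metric spaces with a conical
geodesic bicombing''. \textit{Ergodic Theory Dynam. Systems}, \textbf{38} (2018),
1642--1657.

\noindent [12] D. Aldous, P. Diaconis, ``Shuffling cards and stopping times''.
\textit{Amer. Math. Monthly}, \textbf{93} (1986), 333--348.

\noindent [13] J. Rosenblatt, ``Ergodic and mixing random walks on locally compact
groups''. \textit{Math. Ann.}, \textbf{257} (1981), 31--42.

\noindent [14] V. A. Kaimanovich, A. M. Vershik, ``Random walks on discrete groups:
boundary and entropy''. \textit{Ann. Probab.}, \textbf{11} (1983), 457--490.

\noindent [15] D. E. Alspach, ``A fixed point free nonexpansive map''.
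\textit{Proc. Amer. Math. Soc.}, \textbf{82} (1981), 423--424.

\noindent [16] R. E. Bruck, ``Properties of fixed-point sets of nonexpansive
mappings in Banach spaces''. \textit{Trans. Amer. Math. Soc.}, \textbf{179} (1973),
251--262.

\noindent [17] A. L. T. Paterson, \textit{Amenability.} Math. Surveys Monogr.,
vol.~29, Amer. Math. Soc., Providence, RI, 1988.

\noindent [18] M. Edelstein, R. C. O'Brien, ``Nonexpansive mappings, asymptotic
regularity and successive approximations''. \textit{J. London Math. Soc.} (2),
\textbf{17} (1978), 547--554.

\noindent [19] P.-K. Lin, ``There is an equivalent norm on $\ell_1$ that has the
fixed point property''. \textit{Nonlinear Anal.}, \textbf{68} (2008), 2303--2308.

\end{document}
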